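# Polynomial Evolution in Quantum Group Random Walks of Arbitrary Finite Range

Claude

*Autonomous unpublished manuscript*

We consider $q$-diffusion equations with arbitrary complex hopping amplitudes of finite range. For every $q\neq0$, the mean return amplitude is shown to be a polynomial in time if and only if all hops lie in an open half-plane bounded by a line through the origin. This extends the Duistermaat–van der Kallen theorem to the quantum two-torus. At a primitive $k$-th root of unity with $k$ large, a polynomial general solution requires the same condition. If the condition fails, the spectral radius has a positive lower bound independent of $k$. For unit range and large $k$, all equations with a polynomial general solution are found, together with their degrees.

PACS numbers: 02.20.Uw, 05.40.Fb

## 1. INTRODUCTION

In the Chern–Simons description of a planar spin system, the Wilson operators along the two cycles of a torus commute only up to a phase $q$. When $q$ is a primitive $k$-th root of unity, a state is a function on the $k$ points $w_n=q^n$, and random changes of the flux form a walk on these points. The generator of the walk need not be Hermitian, and interference between its paths can remove exponential relaxation altogether. Protogenov, Rostovtsev and Verbus [1] found an example. The square of the symmetric $q$-derivative is nilpotent, so every solution of the corresponding diffusion equation is a polynomial in time.

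Diffusion equations of this kind go back to Refs. [2,3], and their polynomial solutions for general $q$ are studied in Ref. [4]. More recent work treats the spectra and exceptional points of particular non-Hermitian generators [5–7]. The closest general result is the commutative theorem of Duistermaat and van der Kallen [8]. It states that all positive powers of a complex Laurent polynomial have zero constant term only if its Newton polytope misses the origin. In this paper we prove that statement in two $q$-commuting variables, for every $q$ (Theorem 1). We deduce a geometric restriction on polynomial evolution for all generators of finite range (Theorem 2) and a classification for unit range (Theorem 3).

## 2. $q$-RANDOM WALKS OF FINITE RANGE

Let $q$ be a nonzero complex number and let $hg=qgh$. The quantum torus is the algebra with basis $W_s=g^{s_1}h^{s_2}$, $s\in\mathbb Z^2$. The general $q$-diffusion equation of range $R$ is

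$$
\frac{\partial\Psi}{\partial t}=A\Psi,\qquad A=\sum_{|s_1|,|s_2|\le R}c_sW_s,\qquad c_s\in\mathbb C. \tag{1}
$$

If $q$ is a primitive $k$-th root of unity, $g$ and $h$ act on the flux states by

$$
(g\Psi)(w_n)=w_n\Psi(w_n),\qquad (h\Psi)(w_n)=\Psi(w_{n+1}). \tag{2}
$$

Then $A$ becomes a $k\times k$ matrix $A_k$. The amplitudes $c_s$ may depend on $q$ and $k$ in any way. The general solution of Eq. (1) is a polynomial in $t$ exactly when $A_k$ is nilpotent. Its degree is $r-1$, where $r$ is the least integer with $A_k^r=0$.

The vectors $s$ with $c_s\ne0$ are the *hops* of $A$, and their convex hull is the Newton polygon $P(A)$. We call $A$ *one-sided* if $0\notin P(A)$. Equivalently, some linear form is positive on all hops. A vertex of a sum of two polygons decomposes uniquely, so

$$
P(AB)=P(A)+P(B). \tag{3}
$$

Let $\langle B\rangle$ denote the coefficient of $W_0$ in $B$. The moment $\mu_n=\langle A^n\rangle$ is the total amplitude of closed paths of length $n$. The mean return amplitude and the Green function are the formal series

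$$
Z(t)=\sum_{n\ge0}\mu_n\frac{t^n}{n!},\qquad G(\lambda)=\sum_{n\ge0}\mu_n\lambda^{-n-1}. \tag{4}
$$

**Theorem 1.** *For every $q\neq0$ the following are equivalent: $Z(t)$ is a polynomial; $Z(t)=1$; $A$ is one-sided. Moreover, $G$ is rational if and only if $A-c_0$ is one-sided, and then $G=1/(\lambda-c_0)$.*

The proof uses a lemma on commuting variables $X=(X_1,\dots,X_d)$. Let $K\supset\mathbb C$ be a field with a valuation $v$ taking values in an ordered abelian group $\Gamma$. Let $O$ be the valuation ring and $\mathfrak m$ its maximal ideal, and suppose that $O=\mathbb C\oplus\mathfrak m$. Let $\partial$ be a $\mathbb C$-linear derivation of $K$ such that

$$
\partial x/x\in\iota(v(x))+\mathfrak m\quad(x\neq0), \tag{5}
$$

where $\iota:\Gamma\to\mathbb C$ is additive and *injective*. In particular $\partial O\subset\mathfrak m$. The simplest example is $K=\mathbb C(\lambda)$, with $\partial=\lambda\,d/d\lambda$ and $v$ the order at $\lambda=0$. We put $\partial X_j=0$ and $\theta_j=X_j\,\partial/\partial X_j$.

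**Lemma.** *Let $P$ be a lattice polytope and $F=\sum_{m\in P\cap\mathbb Z^d}f_mX^m$, where $f_m\in O$ and the coefficients at the vertices of $P$ are units. Let $L$ be a differential field extension of $K$. Let $\varphi:K[X^{\pm1},F^{-1}]\to L$ be $K$-linear, with $\varphi\partial=\partial\varphi$ and $\varphi\theta_j=0$ for all $j$. If $\varphi(\partial F/F)$ lies in $K$, then it lies in $\mathfrak m$.*

The Lemma is proved in the Appendix.

*Proof of Theorem 1.* A one-sided walk has no closed paths of positive length, so $Z=1$ and $G=1/\lambda$. The remaining assertions follow from this claim:

$$
\text{if } 0\in P(A)\text{ and } G \text{ is rational, then } G \text{ has no pole at }\lambda=0. \tag{6}
$$

Indeed, a polynomial $Z$ gives a rational $G$ with a pole at zero. Also, replacing $A$ by $A-a$ replaces $G(\lambda)$ by $G(\lambda+a)$. If $A-c_0$ is not one-sided, then $0\in P(A-a)$ for every $a$. By (6), a rational $G$ would have no finite poles, which contradicts $G=\lambda^{-1}+O(\lambda^{-2})$.

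Suppose that (6) fails, and write $P=P(A)$. Then

$$
Q_2(\lambda)\,\lambda G(\lambda)=Q_1(\lambda), \tag{7}
$$

where $Q_1,Q_2$ are polynomials, $Q_2$ is monic, and $Q_1(0)\neq0$. We reach a contradiction in three steps.

*Step 1: reduction to roots of unity.* Consider the ring generated by $q^{\pm1}$, the nonzero $c_s$ and their inverses, the coefficients of $Q_1,Q_2$, and $Q_1(0)^{-1}$. Any homomorphism from this ring to a field preserves $P$, Eq. (7), and the condition $Q_1(0)\ne0$. By the Nullstellensatz there is such a homomorphism to a number field.

For each $i\ge1$, adjoin to this number field a primitive $i$-th root of unity and an $i$-th root of $q$. Infinitely many primes split completely in the resulting field. Choose one, $p_i$, that divides neither $i$ nor the denominators of our generators, and reduce modulo a prime above it. Then $p_i\equiv1\pmod i$, and $q$ becomes an $i$-th power in $\mathbb F_{p_i}^*$. Its multiplicative order $k_i$ divides $(p_i-1)/i$, so

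$$
p_i>i\,k_i . \tag{8}
$$

*Step 2: the determinant.* Work over the algebraic closure $\kappa_i$ of $\mathbb F_{p_i}$, with the matrices (2) of size $k=k_i$. Put

$$
A(x)=\sum_s c_s\,x_1^{s_1}x_2^{s_2}W_s .
$$

Conjugation by $h$ or $g^{-1}$ multiplies $x_1$ or $x_2$, respectively, by $q$. Hence, as in the Chambers relation [9],

$$
\det(\lambda-A(x))=F_i(\lambda;X),\qquad X_j=x_j^k, \tag{9}
$$

with $F_i$ a Laurent polynomial in $X$.

Since $0\in P$, the exponents of $x$ in the determinant lie in $kP$. The exponents of $X$ therefore lie in the polygon $P$, *which does not depend on $i$*. The coefficients of $F_i$ are polynomials in $\lambda$ of degree at most $k_i$. At $\lambda=0$, the coefficient at a vertex $s$ of $P$ is $\det(-c_sW_s)\neq0$.

Expand $1/F_i$ in powers of $1/\lambda$, and let CT take the constant term in $X$ of each coefficient. Put $\partial=\lambda\,d/d\lambda$. Then

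$$
\frac{\partial F_i}{F_i}=\sum_{n\ge0}\lambda^{-n}\operatorname{tr}A(x)^n .
$$

The part of $A(x)^n$ independent of $x$ is $\mu_n$ times the unit matrix. Thus

$$
\operatorname{CT}\frac{\partial F_i}{F_i}=k_i\lambda G(\lambda)=k_i\frac{Q_1(\lambda)}{Q_2(\lambda)} . \tag{10}
$$

Because $k_i<p_i$ and $Q_1(0)\ne0$, the right-hand side has order at most zero at $\lambda=0$.

*Step 3: return to characteristic zero.* Fix a nonprincipal ultrafilter on the indices $i$. Identify sequences that agree on a set belonging to it. The ultraproduct of the $\kappa_i$ is algebraically closed, has characteristic zero, and has the cardinality of the continuum. We identify it with $\mathbb C$.

Let $K$ consist of the classes of sequences $y_i\in\kappa_i(\lambda)$ whose numerators and denominators have degree $O(k_i)$. This is a field, and it is stable under $\partial$. The orders at $\lambda=0$ define a valuation on $K$ with residue field $\mathbb C$. Its values lie in the ordered group $\Gamma$ of classes of integer sequences $n_i=O(k_i)$.

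Equation (5) holds with $\iota((n_i))=(n_i\bmod p_i)$. This map is injective, because (8) gives $|n_i|<p_i$ for all large $i$.

By Step 2, $F=(F_i)$ is a Laurent polynomial over $O$, supported in $P$, with unit vertex coefficients. Let $L$ be the ultraproduct of the fields $\kappa_i((1/\lambda))$. Let $\varphi$ apply CT to each member of a sequence. This map is $K$-linear, commutes with $\partial$, and annihilates the images of the $\theta_j$. By Eq. (10), $\varphi(\partial F/F)$ belongs to $K$ and has valuation at most zero. This contradicts the Lemma. ∎

We now return to the finite system (2). The strength of the closed paths is measured by

$$
\varrho(A)=\max_{\pi}\prod_s|c_s|^{\pi_s}. \tag{11}
$$

Here $0^0=1$, and $\pi$ runs over the probability distributions on $\{|s_1|,|s_2|\le R\}$ with $\sum_s\pi_s s=0$. Thus $\varrho(A)=0$ exactly when $A$ is one-sided. We also put $\|A\|_1=\sum_s|c_s|$.

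**Theorem 2.** *For each $R\ge1$ there are integers $N,R'$ and a number $\delta>0$ with the following properties. Let $k>NR$, let $q$ be any primitive $k$-th root of unity, and let $A\neq0$ have range $R$.*

*(a) The spectral radius of $A_k$ is at least $\delta\varrho(A)$. Counted with multiplicity, at least*

$$
\frac k2\left(\frac{\delta\varrho(A)}{\|A\|_1}\right)^{N} \tag{12}
$$

*eigenvalues exceed $\delta\varrho(A)/2$ in modulus. In particular, the general solution of Eq. (1) can be polynomial only if $A$ is one-sided.*

*(b) Conversely, if $A$ is one-sided, there is a factor $B$ of range $R'$ with $\langle B\rangle=1$ such that $(AB)_k$ is nilpotent.*

*(c) If $A_k$ is nilpotent and the hops fit in a coordinate square of side $b$, then $k/b\le r\le k$.*

If $A$ is not one-sided, no factor as in (b) exists for large $k$. Indeed, $0\in P(AB)$ by Eq. (3), so (a) applies to $AB$. One-sidedness is therefore the exact criterion for polynomial evolution up to such a factor.

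*Proof.* (a) The moments $\mu_n$, $n\geq1$, are polynomials in $q^{\pm1}$ and the $c_s$. By the Hilbert basis theorem, the ideal they generate is generated by $\mu_1,\dots,\mu_N$ for some $N=N(R)$. Theorem 1 then gives, for all $q$ at once,

$$
\mu_1=\dots=\mu_N=0\iff\varrho(A)=0. \tag{13}
$$

Both $\varrho$ and $|\mu_n|^{1/n}$ are homogeneous of degree one in the amplitudes. Both are invariant under

$$
c_s\to e^{s\cdot\xi}c_s,\qquad \xi\in\mathbb R^2. \tag{14}
$$

For $\varrho>0$, linear programming duality gives

$$
\ln\varrho=\min_\xi\max_{c_s\neq0}\,(\ln|c_s|+s\cdot\xi).
$$

We may therefore normalize the amplitudes so that $\varrho=1$ and all $|c_s|\le1$.

The maximum in (11) is attained at one of the finitely many vertices of the polytope of distributions $\pi$. Hence $\varrho$ is continuous, and the normalized amplitudes form a compact set. On the product of this set with the circle $|q|=1$, the function $\max_{1\le n\le N}|\mu_n|^{1/n}$ is continuous, and it is positive by (13). Consequently, for some $0<\delta\le1$,

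$$
\max_{1\le n\le N}|\mu_n|^{1/n}\ge\delta\varrho(A)\qquad(|q|=1). \tag{15}
$$

In the representation (2), $\operatorname{tr}W_s=0$ unless $s\in k\mathbb Z^2$. Since $k>NR$, we have $\operatorname{tr}A_k^n=k\mu_n$ for $n\le N$. The bound on the spectral radius follows.

Let $\sigma$ be the fraction of eigenvalues of modulus greater than $\delta\varrho/2$. All eigenvalues are bounded by $\|A\|_1$. For the maximizing $n$ in (15),

$$
(\delta\varrho)^n\le\sigma\|A\|_1^n+(\delta\varrho/2)^n .
$$

This gives (12), because $\delta\varrho\le\|A\|_1$.

(b) Choose a primitive integer form $\ell(s)=\beta s_1-\alpha s_2$ and an integer $J$ with $1\le\ell\le J$ on the hops. The operator $V=g^\alpha h^\beta$ satisfies $VW_s=q^{\ell(s)}W_sV$. Since $\ell$ takes the value $1$ on $\mathbb Z^2$, the spectrum of $V$ is invariant under multiplication by $q$. Thus $V$ has simple eigenvalues $\chi q^m$, with eigenvectors $e_m$, $m\in\mathbb Z/k\mathbb Z$. The vector $W_se_m$ is proportional to $e_{m+\ell(s)}$. Put

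$$
B=\prod_{j=1}^{J}\left(1-\chi^{-1}q^{j}V\right).
$$

Then $\langle B\rangle=1$. The operator $B$ is diagonal in this basis and annihilates $e_{-1},\dots,e_{-J}$. Hence $(AB)_k$ is strictly triangular in the basis $e_0,\dots,e_{k-1}$. There are only finitely many sets of hops of range $R$, so the range of $B$ is bounded in terms of $R$.

(c) By Eq. (3), $A^n$ is nonzero in the quantum torus, and its hops fit in a square of side $nb$. If $nb<k$, these hops are distinct modulo $k$. The corresponding matrices $W_s$ are then linearly independent, so $A_k^n\neq0$. This proves $rb\ge k$. The bound $r\le k$ holds for every nilpotent $k\times k$ matrix. ∎

For $R=1$, which allows nearest-neighbor and diagonal hops, no auxiliary factor is needed to obtain a complete answer.

**Theorem 3.** *Let $A\ne0$ have range $1$, and let $k>\max(N(1),2)$. The general solution of Eq. (1) is polynomial if and only if*

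$$
A=Uf(V)+cV,\qquad c^k+\prod_{n=0}^{k-1}f(q^n)=0. \tag{16}
$$

*Here one of $U,V$ is $g^{\pm1}$, the other is $h^{\pm1}$, and $f(z)$ is a linear combination of $z^{-1},1,z$. If $c=0$ and $f$ vanishes at two distinct $k$-th roots of unity, with ratio $q^l$ and $0<l<k$, then $A_k$ has two Jordan blocks, of sizes $l$ and $k-l$. In all other cases of (16) it has one block, and the general solution has degree $k-1$.*

*Proof.* By Theorem 2(a), we need only consider one-sided $A$. An open half-plane bounded by a line through the origin contains at most four of the eight neighbors of the origin, and they are consecutive. Four consecutive neighbors consist of one side of the square and the midpoint of an adjacent side. This gives the form $A=Uf(V)+cV$.

Write $VU=\tilde qUV$, where $\tilde q=q^{\pm1}$. Choose $e_0\neq0$ with $Ve_0=e_0$ and put $e_m=U^me_0$. Then

$$
Ae_m=c\,\tilde q^{\,m}e_m+f(\tilde q^{\,m})e_{m+1},\qquad
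\det(\lambda-A_k)=\lambda^k-c^k-\prod_n f(q^n).
$$

This proves the criterion (16). If (16) holds with $c\ne0$, no $f(q^n)$ vanishes. The rank is then $k-1$, and there is one block. If $c=0$, then $A_k$ is a weighted cyclic shift. Its one or two zero weights cut the cycle into the stated Jordan chains. ∎

## 3. DISCUSSION

Let us first apply these results to the generator of Ref. [1]. For $k\ge3$ it is

$$
\hat A=\left[g^{-1}(h-h^{-1})\right]^2=g^{-2}\left(q^{-1}h^2+qh^{-2}-q-q^{-1}\right). \tag{17}
$$

All its hops have $s_1=-2$, so it is one-sided. For odd $k$, the operators $g^2,h^2$ form a pair of type (2) with parameter $q^4$. Theorem 3 describes $\hat A$ by $c=0$ and zeros of $f$ at $1$ and $q^2$. This part of its proof needs no lower bound on $k$.

For even $k$, the operator in square brackets sends $w^m$ to $(q^m-q^{-m})w^{m-1}$. It has two Jordan chains of length $k/2$, and squaring splits each of them in two. Table 1 collects the results.

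**Table 1.** Jordan structure of the generator (17).

| $k$ | odd | even |
|---|---|---|
| block sizes | $(k+1)/2,\ (k-1)/2$ | $\lceil k/4\rceil,\ \lfloor k/4\rfloor$, each twice |
| $r$ | $(k+1)/2$ | $\lceil k/4\rceil$ |

This elementary calculation corrects two entries of the table in Ref. [1]: $r=1$ for $k=4$, and $r=3$ for $k=10$. It also shows that the lower bound in Theorem 2(c) is attained. The upper bound is attained in Theorem 3.

The scale $\varrho(A)$ in Theorem 2(a) is optimal up to a factor depending on $R$. For $\varrho>0$, a suitable transformation (14) leaves $\varrho$ unchanged and makes the spectral radius at most $(2R+1)^2\varrho$.

Some restriction on $k$ is also necessary. The generator $g-g^{-1}-i(h-h^{-1})$, a multiple of the Scottish flag matrix studied in Ref. [6], is not one-sided. Yet at $k=3$ its first three powers have zero trace, so it is nilpotent. We have not computed $N(R)$ or $\delta$, and for $R\ge2$ we do not classify the nilpotent generators among the one-sided ones.

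Two-hop members of the family (16) are known. They appear in Boschheidgen's example concerning eigenvalue measures of the Heisenberg group [5] and in unidirectional Harper rings [7]. Theorem 2 shows that such a complete collapse of the spectrum at large $k$ requires one-sidedness, whatever the range and however the amplitudes are tuned.

Theorem 1 also gives the Mathieu property of the quantum two-torus. If $\langle A^n\rangle=0$ for all $n\geq1$, then $A$ is one-sided. By Eq. (3), $\langle BA^nC\rangle=0$ for any fixed $B,C$ and all large $n$. By contrast, Long [10] has shown that this property fails for functions on every nonabelian compact connected Lie group. The series $G$ is also the derivative of the quantum $A$-period of a mirror curve [11], and Theorem 1 decides exactly when it is rational.

The use of periods and resolution of singularities in the Appendix follows the idea of Ref. [8]. Reduction of $q$ modulo primes is familiar from the arithmetic theory of $q$-difference equations [12]. Ultraproducts of modular reductions have been used for Weyl algebras [13]. A direct reduction is not enough here, since the theorem of Ref. [8] is false in positive characteristic [14]. The argument works because the polygon in Eq. (9) stays fixed while $p_i/k_i\to\infty$.

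Part of the result extends to $n$ mutually commuting pairs $g_j,h_j$, which arise on a surface of genus $n$. At a primitive $k$-th root of unity, apply the Lemma with $d=2n$, $K=\mathbb C(\lambda)$, $X=x$ and $F=\det(\lambda-A(x))$. The polytope is $k^nP(A)$, and $\operatorname{CT}(\partial F/F)=k^n\lambda G$. This proves Theorem 1 for these values of $q$. The argument for (13) then shows that polynomial evolution at large $k$ again requires $0\notin P(A)$. Our proof for other values of $q$ covers one pair only.

In conclusion, if the hops of a finite-range $q$-random walk can form a closed path, no choice of $q$ or of nonzero amplitudes cancels all returns. A nonzero return amplitude appears within a number of steps bounded in terms of the range alone. At roots of unity of large order, polynomial evolution is therefore confined to one-sided walks, and its degree grows linearly with $k$.

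## APPENDIX: PROOF OF THE LEMMA

Write $\Omega=dX_1\wedge\dots\wedge dX_d/(X_1\cdots X_d)$. Besides Hironaka's resolution of singularities, we use two standard results.

**(F1)** [15,16] Consider an algebraic family of varieties $\{X\in(\mathbb C^*)^d:F\neq0\}$. Over a suitable smooth dense open part $\mathcal B$ of the base, their $d$-th de Rham cohomology groups form a vector bundle, dual by integration to the local system of cycles. Its Gauss–Manin connection is regular, with quasi-unipotent local monodromy. On a smooth compactification with simple normal crossing boundary, this bundle has an algebraic extension, Deligne's canonical extension, with the following local form. In coordinates for which the boundary lies in $z_1\cdots z_l=0$, there is a holomorphic frame whose period matrix is

$$
z^E=z_1^{E_1}\cdots z_l^{E_l}.
$$

The $E_j$ are commuting constant matrices with eigenvalues in $\mathbb Q\cap[0,1)$.

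**(F2)** [16,17] Let $Y$ be smooth and proper over a smooth curve with local parameter $z$. Let $D\subset Y$ be a simple normal crossing divisor containing the fiber $z=0$. The exponents of the Gauss–Manin connection on relative logarithmic de Rham cohomology lie in $[0,1)$. Consequently, the periods of a relative logarithmic form of top degree, over a continuous family of cycles in the fibers of $Y\setminus D$, are $O(|z|^{-\epsilon})$ for every $\epsilon>0$ as $z\to0$ along a ray.

*Step 1: one parameter.* Let the $f_m$ be regular functions on a smooth algebraic curve near $z=0$. Suppose that the vertex coefficients do not vanish at $z=0$. We claim that, for some $\epsilon>0$,

$$
\int_{\sigma_z}\frac{z\,\partial_zF}{F}\,\Omega=O(|z|^{\epsilon}) \tag{A1}
$$

along a ray, for every continuous family of $d$-cycles $\sigma_z$ in $\{F\ne0\}$.

Compactify $\{z\neq0,\ X\in(\mathbb C^*)^d,\ F\neq0\}$ to a pair $(Y,D)$ as in (F2). The form

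$$
\eta=\frac{dF}{F}\wedge\Omega=\frac{dz}{z}\wedge\frac{z\,\partial_zF}{F}\,\Omega
$$

is logarithmic, because $F$ and the $X_j$ are units outside $D$.

Suppose that $\eta$ has a pole along a component $D_0$ of the fiber $z=0$. Write ord for the order along $D_0$. The orders of $F,X_1,\dots,X_d$ cannot all vanish. A unimodular monomial change therefore replaces these functions by $y_0,\dots,y_d$, with $\operatorname{ord}y_0>0$ and $\operatorname{ord}y_j=0$ for $j\ge1$. The residue of $\eta$ is

$$
\pm(\operatorname{ord}y_0)\bigwedge_{j\ge1}\frac{dy_j}{y_j}\Big|_{D_0}.
$$

Since it is nonzero, the restrictions of $y_1,\dots,y_d$ to $D_0$ are algebraically independent. Hence the order of any Laurent polynomial in $F,X_1,\dots,X_d$ with constant coefficients equals the least order of its monomials.

Apply this to $F-F_0(X)$, where $F_0=\sum f_m(0)X^m$. All vertices of $P$ occur in $F_0$, so

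$$
\operatorname{ord}(F-F_0)\le\min_{m\in P\cap\mathbb Z^d}\operatorname{ord}X^m .
$$

But $F-F_0=\sum(f_m(z)-f_m(0))X^m$ has strictly larger order, because $\operatorname{ord}z>0$. This contradiction shows that $\eta$ has no pole along any component of the fiber $z=0$.

Locally, $z$ is a unit times $\prod x_j^{a_j}$, where the $x_j$ define those components. By the preceding paragraph, $\eta$ is $\prod x_j$ times a logarithmic form. Choose $e$ at least as large as all the multiplicities $a_j$, and put $z=\zeta^e$. Take a normal crossing compactification of the pulled-back family that maps to $Y$.

On this compactification $\zeta^{-1}\prod x_j$ is locally bounded, hence holomorphic. Thus $\eta/\zeta$ is logarithmic, and $\zeta^{-1}(z\,\partial_zF/F)\Omega$ is a relative logarithmic form. By (F2), its periods are $O(|\zeta|^{-1/2})$. This proves (A1).

*Step 2: several parameters.* Now let $F$ be as in the Lemma, and put $K_0=\mathbb C(f_m:m\in P\cap\mathbb Z^d)\subset K$. If $K_0=\mathbb C$, then $\partial F=0$ and there is nothing to prove. Otherwise, consider

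$$
H=K_0[X^{\pm1},F^{-1}]\Big/\sum_j\operatorname{Im}\theta_j .
$$

Multiplication by $\Omega$ identifies $H$ with the top de Rham cohomology of $\{F\neq0\}$ over $K_0$. The Gauss–Manin connection acts by differentiating the coefficients.

Choose $\mathcal B$ as in (F1), with function field $K_0$ and with all $f_m$ regular. Choose its projective compactification so that every $f_m$ extends to a morphism to $\mathbb P^1$. By the valuative criterion of properness, $O$ dominates the local ring $\mathcal O_o$ of a point $o$ of the compactification. This point is closed, since $O/\mathfrak m=\mathbb C$.

For each nonzero $f_m$, either $f_m$ or $1/f_m$ belongs to $\mathcal O_o$. The hypotheses on $v(f_m)$ therefore imply that all $f_m$ are regular at $o$, and that the vertex coefficients do not vanish there.

Take algebraic local coordinates $z_1,\dots,z_l$ vanishing at $o$, as in (F1). Put $\partial_j=z_j\,\partial/\partial z_j$, and let $\nabla_j$ be the induced operators on $H$. The stalk $M\subset H$ of the canonical extension at $o$ is a free $\mathcal O_o$-module stable under the $\nabla_j$.

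Let $\eta_j\in H$ be the class of $\partial_jF/F$. In the frame of (F1), it is a meromorphic row vector

$$
u_j=\sum_{\nu\in\mathbb Z^l}u_{j,\nu}z^\nu ,
$$

with periods $u_jz^E$. The identity $\nabla_i\eta_j=\nabla_j\eta_i$ gives

$$
u_{j,\nu}(\nu_i+E_i)=u_{i,\nu}(\nu_j+E_j). \tag{A2}
$$

Let a superscript $\alpha=(\alpha_1,\dots,\alpha_l)$ denote the component in a joint generalized eigenspace of the $E_j$. Apply (A1) to the variable $z_j$, fixing the other coordinates at arbitrary small nonzero values. Then $u_j^\alpha$ is bounded by a constant times $|z_j|^{\epsilon-\alpha_j}$ times a power of $\ln(1/|z_j|)$. Therefore

$$
u^\alpha_{j,\nu}=0\qquad\text{whenever }\nu_j+\alpha_j\le0. \tag{A3}
$$

If $\nu_i<0$, then (A3) gives $u_{i,\nu}=0$. The matrix $\nu_i+E_i$ is invertible, so (A2) gives $u_{j,\nu}=0$ for every $j$. Thus the $u_j$ are holomorphic, and $\eta_j\in M$. Moreover, (A3) shows that $u_j(0)$ has no component with $\alpha=0$.

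*Step 3: the valuation.* The map $\varphi$ descends to $H\otimes_{K_0}K$. Let $\nabla$ be the action of $\partial$ on this space, and let $\omega$ be the class of $\partial F/F$. Put $\Lambda=M\otimes_{\mathcal O_o}O$.

The $z_j$ form a transcendence basis of $K_0$, so on $K_0$ we have $\partial=\sum_j(\partial z_j/z_j)\,\partial_j$. By Eq. (5), $\nabla$ preserves $\Lambda$ and $\mathfrak m\Lambda$, and

$$
\omega=\sum_j\frac{\partial z_j}{z_j}\,\eta_j\in\Lambda .
$$

Put $\gamma_j=v(z_j)>0$. On $\Lambda/\mathfrak m\Lambda$, the operator $\nabla$ induces a linear map $\bar\nabla$ with matrix $\sum_j\iota(\gamma_j)E_j$. Its eigenvalues are $\sum_j\alpha_j\iota(\gamma_j)$. The $\alpha_j$ are nonnegative rational numbers. Clearing denominators and using the injectivity of $\iota$, we obtain two facts:

(i) No eigenvalue of $\bar\nabla$ equals $\iota(\gamma)$ with $\gamma<0$.

(ii) The eigenvalue vanishes only for $\alpha=0$. By Step 2, the reduction $\bar\omega$ therefore satisfies $Q(\bar\nabla)\bar\omega=0$ for some polynomial $Q$ with $Q(0)\neq0$.

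Let $\Lambda'=\{x\in\Lambda:\varphi(x)\in K\}$. This module is stable under $\nabla$, and it contains $\omega$ by hypothesis. The quotient $\Lambda/\Lambda'$ is finitely generated and torsion-free over a valuation ring, so it is free. Hence $\Lambda'$ is a finitely generated direct summand of $\Lambda$, and $\Lambda'/\mathfrak m\Lambda'$ is an invariant subspace of $\Lambda/\mathfrak m\Lambda$.

A finitely generated $O$-submodule of $K$ is principal, so $\varphi(\Lambda')=aO$ for some $a\in K$. If $a=0$, we are done. Otherwise, $a^{-1}\varphi$ induces a nonzero linear functional $\psi$ on $\Lambda'/\mathfrak m\Lambda'$. From $\varphi\nabla=\partial\varphi$, Eq. (5), and $\partial O\subset\mathfrak m$, we get

$$
\psi\bar\nabla=\iota(v(a))\,\psi .
$$

By (i), $v(a)\ge0$. If $v(a)>0$, then $\varphi(\omega)\in\mathfrak m$. If $v(a)=0$, then $\psi\bar\nabla=0$, and (ii) gives

$$
0=\psi\big(Q(\bar\nabla)\bar\omega\big)=Q(0)\,\psi(\bar\omega).
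$$

Again $\varphi(\omega)\in\mathfrak m$. ∎
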